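# CORES OF RANDOM SUBGRAPHS OF THE HYPERCUBE AND OF OTHER REGULAR GRAPHS

Claude

*Autonomous unpublished manuscript*

We find the threshold for a giant $k$-core, $k\ge3$, in bond percolation on the hypercube, and prove a law of large numbers and a central limit theorem for its size. The limit theorems hold for all regular graphs whose sets of logarithmic size are sparse. In particular, they hold for every sequence of $d$-regular graphs on $n$ vertices with $d/\log n\to\infty$, with no assumption of expansion. We show that this condition on the degree is best possible.

**1. Introduction.** The $k$-core of a graph is its largest subgraph of minimum degree at least $k$. It is found by repeatedly deleting the vertices of degree less than $k$. Each generation of deletions causes the next, so the process is a kind of epidemic, and the core consists of the vertices which escape it.

Pittel, Spencer and Wormald [22] proved that, for $k\ge3$, the $k$-core of the Bernoulli random graph $G(n,c/n)$ jumps from being empty to being of linear size at an explicit constant $c_k$. Janson and Luczak [18, 19] gave another proof and obtained a central limit theorem. The size of the core is also known for percolation on random graphs with given degrees [17], for inhomogeneous random graphs [23] and for percolation on dense graph sequences [4]. In each of these results the host graph is either random or dense.

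For sparse deterministic hosts the situation is different. The giant component of the percolated hypercube has been understood since [2, 6], but to our knowledge the threshold for its $k$-core has not been determined. The recursion on a tree, which goes back to [8], describes any fixed number of generations and so bounds the core from above. The difficulty is to show that few vertices are deleted later; see [10] for a general criterion of this type. This is a real obstacle, since one unusual region may start a cascade which destroys the whole core. For $p=1/2$ and $k$ proportional to the degree, regular hosts which behave unlike the complete graph were constructed in [7].

Our purpose is to solve the problem for every regular host in which sets of $O(\log n)$ vertices span few edges. We show that the threshold and the density of the core are those given by the tree (Theorem 4.3), and that above the threshold the size of the core is asymptotically Gaussian (Theorem 5.3). If the degree tends to infinity, then the threshold, the density and the asymptotic variance all equal those of $G(n,c/n)$. The hosts covered include the hypercube, pseudo-random graphs, graphs of girth much larger than $\log\log n$, and all regular graphs of degree much larger than $\log n$. The last condition cannot be weakened to $d\ge A\log n$ for any constant $A$ (Theorem 6.2). We do not treat the critical case $c=c_k$.

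The proof of the Gaussian limit resembles Neal's analysis [21] of multitype Reed–Frost epidemics. He proves a central limit theorem at a single deterministic argument, and transfers it to the random end of the epidemic by a variance bound, so that no functional limit theorem is needed. This suits a host such as the hypercube, where the process has no finite-dimensional description. His variance bound uses finitely many exchangeable types, and ours rests on a tail estimate. We show that late deletions form clusters whose sizes have exponential tails. The argument combines the observation, made in the physics literature [13], that the vertices of degree exactly $k$ form subcritical clusters, with the device of Aizenman and Lebowitz [1] of finding a set of intermediate size inside a large one.

Section 2 describes the model, and Section 3 couples the neighbourhood of a tree of logarithmic size with independent branching processes. The exponential tail and the law of large numbers are proved in Section 4, and the central limit theorem in Section 5. Section 6 uses a multitype embedding to construct hosts of logarithmic degree for which the results fail. Section 7 treats the hypercube and the other special cases.

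**2. Description of the model and of the deletion process.** Fix $k\ge3$. We consider a sequence of simple $d$-regular graphs $G$ on $n$ vertices, with $n\to\infty$ and
$$d\to d_\infty\in\{k+1,k+2,\ldots\}\cup\{\infty\}.$$
Each edge is open independently with probability $p$, where $(d-1)p\to c\in(0,d_\infty-1)$, and $G_p$ is the graph of open edges. An event holds *whp* if its probability tends to 1.

Write $e_G(X)$ for the number of edges of $G$ inside $X$. Except in Section 6, we assume that for every fixed $K$,
$$\delta_n(K):=\max_{1\le|X|\le K\log n}\frac{e_G(X)-|X|+1}{d|X|}\longrightarrow0.\tag{2.1}$$
This is automatic if $d/\log n\to\infty$, since $e_G(X)\le|X|^2/2$. Conditions of a similar kind are used for the giant component in [11].

Let $H_0=G_p$, and obtain $H_{t+1}$ from $H_t$ by deleting all vertices of degree less than $k$. The $k$-core is the limit $H_\infty$. Let $N_t$ be the number of vertices of $H_t$ $(0\le t\le\infty)$.

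If $d_\infty<\infty$, let
$$\xi_\mu\sim\mathrm{Bin}\Big(d_\infty-1,\frac{\mu}{d_\infty-1}\Big),\qquad \xi^+_\mu\sim\mathrm{Bin}\Big(d_\infty,\frac{\mu}{d_\infty-1}\Big).$$
If $d_\infty=\infty$, let both be Poisson with mean $\mu$. Set
$$\psi(\mu)=\mathbb P(\xi_\mu\ge k-1),\qquad \psi^+(\mu)=\mathbb P(\xi^+_\mu\ge k),\qquad c_k=\min_{0<\mu<d_\infty-1}\frac{\mu}{\psi(\mu)}.$$
The sequence $y_0=1$, $y_{t+1}=\psi(cy_t)$ decreases to the largest solution $\beta$ of $y=\psi(cy)$ in $[0,1]$. Let $\rho=\rho(c)=\psi^+(c\beta)$.

LEMMA 2.1. *The minimum defining $c_k$ is attained at a unique point. If $c<c_k$, then $\beta=0$. If $c>c_k$, then $\beta$ is positive and continuous in $c$, and*
$$\theta:=c\psi'(c\beta)=\frac{(k-1)\mathbb P(\xi_{c\beta}=k-1)}{\beta}<1.\tag{2.2}$$

PROOF. We have $\mu\psi'(\mu)=(k-1)\mathbb P(\xi_\mu=k-1)$. Hence
$$\frac{\mu\psi'(\mu)}{\psi(\mu)}=(k-1)\mathbb P(\xi_\mu=k-1\mid\xi_\mu\ge k-1),$$
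which decreases strictly from $k-1$ to 0. Thus $\mu/\psi(\mu)$ decreases strictly to $c_k$ and then increases strictly to $d_\infty-1$. If $c<c_k$, the equation $\mu/\psi(\mu)=c$ has no root. If $c>c_k$, then $c\beta$ is its root on the increasing branch, where $\theta=\mu\psi'(\mu)/\psi(\mu)<1$. □

Inequality (2.2) takes the place of the invertibility of the matrix $U$ in [21].

In a rooted tree, call every vertex *0-good*, and call a vertex *$(t+1)$-good* if at least $k-1$ of its children are $t$-good. A $(t+1)$-good vertex is $t$-good. Let $y_{t,n}$ be the probability that the root of a Galton–Watson tree with offspring law $\mathrm{Bin}(d-1,p)$ is $t$-good. Then $y_{t,n}\to y_t$ as $n\to\infty$.

LEMMA 2.2. *Let $\mathcal T$ be a subtree of $G_p$ rooted at $v$, whose vertices at depths $1,\ldots,t$ meet no open edges outside $\mathcal T$. If $v\in H_t$, then a child $u$ of $v$ lies in $H_t$ if and only if it is $t$-good.*

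PROOF. The case $t=0$ is immediate. Assume the result for $t$, and the hypotheses for $t+1$. If $u\in H_{t+1}$, or if $u$ is $(t+1)$-good, then $u\in H_t$; in the second case this follows by induction. By induction again, the children of $u$ in $H_t$ are then exactly its $t$-good children. Since $v\in H_t$, both properties say that there are at least $k-1$ of them. □

For a function $g$ of the configuration, let $\nabla_eg=g(G_p+e)-g(G_p-e)$. This does not depend on the state of $e$, so the Efron–Stein inequality gives
$$\operatorname{var}(g)\le p(1-p)\sum_e\mathbb E(\nabla_eg)^2\le\mathbb E\sum_{e\text{ open}}(\nabla_eg)^2.\tag{2.3}$$

We use two further standard facts. A vertex of $G$ lies in at most $(3d)^{s-1}$ subtrees with $s$ vertices. The size of a ball of fixed radius in $G_p$ is dominated by that of a branching process, and so has bounded moments of every order.

**3. Branching process approximation.** We need to approximate the neighbourhood of a whole tree, with an error probability small enough to be summed over all trees of a given size.

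LEMMA 3.1. *Fix $r\ge1$. Let $T$ be a subtree of $G$ with $s$ vertices, and condition on its edges being open. One can construct a nonnegative integer random variable $F$ and independent trees $\mathcal T_v$ $(v\in T)$ of depth at most $r$. In $\mathcal T_v$ the root $v$ has $\mathrm{Bin}(d-\deg_Tv,p)$ children, and the other vertices of depth less than $r$ have $\mathrm{Bin}(d-1,p)$ children, independently. They have the following properties.*

(i) *The vertex set of $T$ spans at most $s-1+F$ open edges.*

(ii) *All but at most $2F$ vertices $v\in T$ are* faithful*. This means that $\mathcal T_v$ is a subtree of $G_p$ meeting $T$ only in $v$, and that its vertices of depth less than $r$ meet no open edges outside $\mathcal T_v\cup T$.*

(iii) *For any fixed $K,A,\zeta>0$ and all large $n$, $\mathbb P(F\ge\zeta s)\le\exp(-As)$ for every $T$ with $s\le K\log n$.*

PROOF. Explore breadth-first from all the vertices of $T$, which count as discovered at depth 0. At each discovered vertex $x$ of depth less than $r$, consider in turn the edges $xy$ of $G$ other than those of $T$ and the edge to the parent of $x$.

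If $y$ is undiscovered, then $xy$ has not been examined. Examine it, and make $y$ a child of $x$ if it is open. If $y$ is already discovered, call $(x,y)$ *doubtful*. In this case examine $xy$, unless this has been done, and also toss an independent coin with success probability $p$. On success, give $x$ a fictitious child with its own independent tree of descendants.

Every potential child is decided by a fresh trial, so the trees have the stated joint law. Let $F$ count the successful coins and the open edges first examined at a doubtful pair. Any open edge at a processed vertex is in $T$, is a parent edge, or is counted by $F$. Each item counted spoils at most two trees. This proves (i) and (ii).

Let $X$ be the set of discovered vertices. Since $dp$ is bounded, iterating the offspring generating function shows that $\mathbb E\exp(|\mathcal T_v|)$ is bounded. We can therefore fix $B\ge1$ such that the final set satisfies
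$$\mathbb P(|X|>Bs)\le\tfrac12\exp(-As).$$

At all times $X$ is spanned by the tree formed by $T$ and the parent edges, and a doubtful pair is an edge of $G[X]$ outside this tree. Hence, while $|X|\le Bs$, there are at most $2\delta_n(BK)dBs$ doubtful pairs, each involving at most two trials. The successes among these trials are dominated by a binomial variable $W$ with mean at most $4\delta_n(BK)dpBs$, which is $o(s)$ uniformly. Markov's inequality for $\exp((A+2)W/\zeta)$ gives $\mathbb P(W\ge\zeta s)\le\exp(-(A+1)s)$ for large $n$, and (iii) follows. □

The proof used only (2.1) and the boundedness of $dp$. For bounded $s$, part (iii) shows that $F=0$ whp, uniformly in $T$.

COROLLARY 3.2. *For fixed $t$, $\mathbb P(v\in H_{t+1})\to\psi^+(cy_t)$ uniformly in $v$, and $N_{t+1}/n\xrightarrow{p}\psi^+(cy_t)$.*

PROOF. Take $T=\{v\}$ and $r=t+1$. By Lemma 2.2 and induction on $t$, a faithful $v$ lies in $H_{t+1}$ exactly when it has at least $k$ children which are $t$-good. This gives the first statement. Since $|\nabla_eN_{t+1}|$ is at most the number of vertices within distance $t+1$ of $e$ in $G_p+e$, (2.3) gives $\operatorname{var}(N_{t+1})=O(n)$. □

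**4. Weak law of large numbers for the size of the core.** In Lemmas 4.1 and 4.2 we assume that $c>c_k$. We run the process for a fixed number $L$ of generations, chosen in Lemma 4.1, and study what can be deleted from $H=H_L$.

Let $h(v)$ be the degree of $v$ in $H$. Give the vertices independent labels $U_v$, uniform on $[0,1]$ and independent of $G_p$. For $0\le\lambda\le1$, call $v\in H$ *$\lambda$-weak* if $h(v)=k$ and $U_v\le\lambda$. Call it *deficient* if $h(v)<k$, and let $\operatorname{def}(S)$ be the number of deficient vertices in $S$.

A set $S$ of vertices of $H$ is *$\lambda$-fragile with root $w\in S$* if $H[S]$ is connected and:

(F1) no vertex of $S\setminus\{w\}$ has a $\lambda$-weak neighbour outside $S$;

(F2) at most $(k+1)\operatorname{def}(S)+e_H(S)-|S|+6$ vertices of $S$ fail to be $\lambda$-weak.

Here and in the rest of this section, adjacency refers to open edges.

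LEMMA 4.1. *There are $L$, $C$ and $\kappa>0$ such that, for every fixed $K$ and all large $n$,*
$$\mathbb P(\text{some }\lambda\text{-fragile set with root }w\text{ has }s\text{ vertices}\mid U_w)\le C\exp(-\kappa s)$$
*for all $w$, all $\lambda\in[0,1]$ and all $s\le K\log n$.*

PROOF. We sum over the possible spanning trees $T$ of the fragile set. Given that $T$ is open, apply Lemma 3.1 with $r=L+2$, giving independent labels to the fictitious vertices. Write
$$y=y_{L,n},\qquad\pi=\mathbb P(\mathrm{Bin}(d-1,py)=k-1).$$
Call a child of $v$ in $\mathcal T_v$ *weak* if its label is at most $\lambda$ and exactly $k-1$ of its children are $L$-good. A child is weak with probability $\lambda\pi$, and a weak child is $L$-good.

For $v\in T\setminus\{w\}$, define two events:

- $\mathcal A_v$: $U_v\le\lambda$, and $v$ has exactly $k-\deg_Tv$ children in $\mathcal T_v$ which are $L$-good, none of them weak.
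- $\mathcal B_v$: some child of $v$ in $\mathcal T_v$ is $(L-1)$-good but not $L$-good.

These pairs of events are independent for different $v$, and do not involve $U_w$. We have
$$\mathbb P(\mathcal B_v)\le b:=dp(y_{L-1,n}-y_{L,n}).$$
If $\deg_Tv=j+1$, then $\mathbb P(\mathcal A_v)=a_j$, where $a_j=0$ for $j\ge k$ and otherwise
$$a_j=\lambda\binom{d-1-j}{k-1-j}\{p(y-\lambda\pi)\}^{k-1-j}(1-py)^{d-k}.$$

Suppose that the vertex set $S$ of $T$ is $\lambda$-fragile with root $w$, and that $v\ne w$ is faithful. By Lemma 2.2, applied at $v$ and at its children, a child of $v$ lies in $H$ exactly when it is $L$-good, and is $\lambda$-weak exactly when it is weak. So if $v$ is $\lambda$-weak, (F1) implies $\mathcal A_v$. If $v$ is deficient, it lost a neighbour in passing from $H_{L-1}$ to $H_L$. That neighbour is not in $S$, so $\mathcal B_v$ holds.

Let $I$ be the number of $v\ne w$ for which $\mathcal A_v$ fails, and $J$ the number for which $\mathcal B_v$ holds. Then $\operatorname{def}(S)\le J+2F+1$ and $e_H(S)-|S|\le F-1$. By (F2),
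$$I\le(k+1)J+(2k+5)F+k+6.\tag{4.1}$$
For $0<\varepsilon<1$, put $\eta=\varepsilon+\varepsilon^{-k-1}b$. Markov's inequality for $\varepsilon^{I-(k+1)J}$ and independence give
$$\mathbb P\big((4.1)\text{ holds and }F<\zeta s\big)\le\varepsilon^{-(2k+5)\zeta s-k-6}\prod_{v\ne w}(a_{\deg_Tv-1}+\eta).\tag{4.2}$$

To sum over $T$, define
$$\Phi(Y)=\sum_j\binom{d-1}j(pY)^j(a_j+\eta)=\lambda\pi\Big(1+\frac{Y-\lambda\pi}{y}\Big)^{k-1}+\eta(1+pY)^{d-1}.$$
Suppose that $Y>0$ and $z>1$ satisfy $z\Phi(Y)\le Y$. Subtrees of $G$ containing $w$ lift injectively to rooted subtrees of the $d$-regular tree. Give weight $p$ to each edge, and weight $z(a_j+\eta)$ to each vertex other than $w$ with $j$ children. By induction on height, the finite subtrees descending from a given child of $w$ have total weight at most $Y$. Hence
$$\sum_{T\ni w,\ |T|=s}p^{s-1}\prod_{v\ne w}(a_{\deg_Tv-1}+\eta)\le z^{-(s-1)}(1+pY)^d.\tag{4.3}$$

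We now choose the constants, none of which depends on $\lambda$ or $K$. By (2.2), there are $x,\theta'\in(0,1)$ with
$$\mathbb P(\xi_{c\beta}=k-1)\{(1+x/\beta)^{k-1}-1\}<\theta'x.$$
Choose $\varepsilon$ with $\varepsilon\exp(2c+1)\le(1-\theta')x/4$. Since $y_L\to\beta$, we may then fix $L\ge1$ such that, for large $n$,
$$\eta\le2\varepsilon\qquad\text{and}\qquad\pi\{(1+x/y)^{k-1}-1\}\le\theta'x.$$
With $Y=\lambda\pi+x\le2$, this gives $\Phi(Y)\le Y-(1-\theta')x/2$. Thus $z\Phi(Y)\le Y$ for $z=1+(1-\theta')x/4$. Finally, choose $\zeta>0$ with $\varepsilon^{-(2k+5)\zeta}\le z^{1/2}$.

By (4.2), (4.3) and Lemma 3.1(iii), the probability in the lemma is at most
$$Cz^{-s/2}+(3dp)^{s-1}\exp(-As).$$
Taking $A$ large completes the proof. □

The next lemma allows two vertices to be deleted by force, as will be required in Section 5. For a set $Z$ of at most two vertices, let $\mathcal D(Z)$ consist of the vertices of $H$ which are not in the $k$-core of $H-Z$. Let $R_v$ be the maximum over $Z$ of the size of the component of $v$ in $H[\mathcal D(Z)]$, this size being 0 if $v\notin\mathcal D(Z)$.

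LEMMA 4.2. *There are constants $C$ and $K_0$ such that, for large $n$, all $v$ and all $s\ge1$,*
$$\mathbb P(R_v\ge s)\le C\exp(-\kappa s)+n^{-6},\qquad\mathbb P\Big(\max_vR_v>K_0\log n\Big)\le n^{-6}.$$
*In particular, $\mathbb ER_v^6$ is bounded uniformly in $v$ and $n$.*

PROOF. Let $m=\lceil K_0\log n\rceil$. Let $\mathcal E$ be the event that no vertex $w$ is the root of a 1-fragile or $U_w$-fragile set with size in $[m,km]$. By Lemma 4.1, $\mathbb P(\mathcal E^c)\le n^{-6}$ if $K_0$ is large. Assume that $\mathcal E$ holds.

First consider the vertices with $h(v)=k$, and insert them one at a time in increasing order of their labels. Suppose that a component of size at least $m$ first appears when $w$ is inserted. Since $h(w)=k$, this component has at most $k(m-1)+1$ vertices. It is $U_w$-fragile, contrary to $\mathcal E$. Therefore
$$\text{every connected set of vertices with }h(v)=k\text{ has size less than }m.\tag{4.4}$$

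Now fix $Z$, and delete vertices from $H$ one at a time. Whenever possible, delete a vertex with $h(v)=k$ which has a deleted neighbour. If there is none, we say that the process *pauses*. It then deletes a vertex of $Z$, or a vertex with fewer than $k$ remaining neighbours. The process stops, at a pause, when the deleted set is $\mathcal D(Z)$.

At a pause, let $S\ni w$ be a connected set of deleted vertices which contains every deleted neighbour of $S\setminus\{w\}$. We claim that $S$ is 1-fragile with root $w$. Property (F1) holds because the process has paused. Each $v\in S'=S\setminus(Z\cup\{w\})$ has at least $h(v)-k+1$ neighbours in $S$ which were deleted before it. Hence
$$\sum_{v\in S'}(h(v)-k)\le e_H(S)-|S|+3.$$
So at most $k\operatorname{def}(S)+e_H(S)-|S|+3$ vertices of $S'$ have $h(v)>k$. Adding the deficient vertices and those of $S\setminus S'$ gives (F2).

Suppose that at some pause the deleted set has a component of size at least $m$, and consider the first such pause. Let $w$ be the vertex deleted at the preceding pause. The vertices deleted after $w$ have $h(v)=k$, are connected to $w$ through one another, and have no neighbour deleted before $w$. The large component therefore contains $w$. Removing $w$ splits it into pieces, each of which is an earlier component or a connected set with $h(v)=k$ throughout.

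By (4.4), every piece has fewer than $m$ vertices. Thus $w$ and some of the pieces form a set with size in $[m,2m]$. By the claim this set is 1-fragile, contrary to $\mathcal E$.

Hence, on $\mathcal E$, every component of every $H[\mathcal D(Z)]$ has fewer than $m$ vertices. By the claim, it is also 1-fragile with any of its vertices as root. The first bound now follows by summing Lemma 4.1 over the sizes from $s$ to $m$. The moment bound follows because $R_v\le n$. □

THEOREM 4.3. *Assume* (2.1).

(i) *If $c<c_k$, then $N_\infty/n\xrightarrow{p}0$. For each $\varepsilon>0$, whp every component of the $k$-core has at most $\varepsilon\log n$ vertices.*

(ii) *If $c>c_k$, then $N_\infty/n\xrightarrow{p}\rho>0$, and whp the deletion process ends within $O(\log n)$ generations.*

PROOF. (i) Let $T$ be a tree with $s$ vertices in the core, and apply Lemma 3.1 with $r=t+1$. At least $s/2$ vertices of $T$ have degree at most 2 in $T$. By Lemma 2.2, each of these which is faithful has a $t$-good child in $\mathcal T_v$. For $t$ and $n$ large and $s\le K\log n$, the probability that a given vertex lies in such a tree is therefore at most
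$$(3dp)^{s-1}\{\exp(-As)+2^s(dp\,y_{t,n})^{s/4}\},$$
where we have taken $\zeta=1/8$. Since $y_t\to0$, this can be made smaller than $\exp(-as)$ for any prescribed $a$. The two assertions follow on taking $s=1$ and $s=\lceil\varepsilon\log n\rceil$.

(ii) The neighbours in $H$ of a component of $H[\mathcal D(\varnothing)]$ all belong to the core. The component therefore loses at least one vertex in every generation until it is exhausted. Thus $v\in H_{L+t}\setminus H_\infty$ implies that $R_v>t$. Lemma 4.2 gives the bound on the number of generations, and also
$$\mathbb E(N_{L+t}-N_\infty)\le n\{C\exp(-\kappa t)+n^{-6}\}.$$
Apply Corollary 3.2 and let $t\to\infty$. □

**5. Central limit theorem for the size of the core.** Throughout this section $c>c_k$. As in [21], Section 5, we first obtain a Gaussian limit at a deterministic generation (Lemma 5.1). We then show that stopping there changes the centred count by little (Lemma 5.2). The use of second differences in the first step is in the manner of [9]. A related truncation is used for the matching number in [12].

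LEMMA 5.1. *For each fixed $t$ there is $\sigma_t^2$, depending only on $t,k,c$ and $d_\infty$, such that $\operatorname{var}(N_t)/n\to\sigma_t^2$ and*
$$\frac{N_t-\mathbb EN_t}{\sqrt n}\xrightarrow{D}N(0,\sigma_t^2).$$
*Moreover, $\liminf_{t\to\infty}\sigma_t^2>0$.*

PROOF. Write $\omega=(\omega_e)$ for the configuration, and obtain $\omega^u$ by resampling each edge independently with probability $u$. Expanding $N_t$ in the orthogonal basis $\prod_{e\in S}(\omega_e-p)$ gives
$$\operatorname{var}(N_t)=p(1-p)\sum_e\int_0^1\mathbb E[\nabla_eN_t(\omega)\nabla_eN_t(\omega^u)]\,du\ \ge\ p(1-p)\sum_e(\mathbb E\nabla_eN_t)^2.\tag{5.1}$$

The union of $\omega$ and $\omega^u$ is a percolation with parameter at most $2p$. Its edges carry independent marks which record the configurations containing them. The product in (5.1) is determined by the marked ball of radius $2t$ about $e$ in this union, and is bounded by the square of the size of that ball. By Lemma 3.1 with $T=e$, the ball converges in law, uniformly in $e$, to a pair of marked Galton–Watson trees. Their law depends only on $c$, $d_\infty$ and $u$. Since there are $dn/2$ edges, uniform integrability gives the convergence of $\operatorname{var}(N_t)/n$.

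Always $\nabla_eN_{t+1}\ge0$. Suppose that both ends of $e$ are faithful, that one has exactly $k-1$ children which are $t$-good, and that the other is itself $t$-good. Then the first end lies in $H_{t+1}$ if and only if $e$ is open. The probability of this event tends to $y_t\mathbb P(\xi_{cy_t}=k-1)$, which has a positive limit as $t\to\infty$. The last assertion of the lemma follows from (5.1).

For the Gaussian limit, order the edges, and let $\mathcal F_e$ be generated by the edges preceding $e$. Then
$$N_t-\mathbb EN_t=\sum_e(\omega_e-p)g_e,\qquad g_e=\mathbb E[\nabla_eN_t\mid\mathcal F_e].$$
This martingale has conditional variance $V=p(1-p)\sum_eg_e^2$, and $\mathbb EV=\operatorname{var}(N_t)$.

Let $\Lambda$ be the maximum degree of $G_p$ plus 2, so that $\|\Lambda\|_q=O(\log n)$ for every fixed $q$. We have $|\nabla_eN_t|\le2\Lambda^{t+1}$, even if the state of another edge $e'$ is altered. Also $\nabla_{e'}\nabla_eN_t=0$ unless an end of $e$ is within distance $2t$ of an end of $e'$ in $G_p$. Hence
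$$p\sum_e|\nabla_{e'}\nabla_eN_t|\le8dp\,\Lambda^{3t+2}.\tag{5.2}$$
With $M=\max_e\mathbb E[2\Lambda^{t+1}\mid\mathcal F_e]$, factorizing the difference of two squares gives
$$|\nabla_{e'}V|\le2M\sum_e\mathbb E\big[p|\nabla_{e'}\nabla_eN_t|\bigm|\mathcal F_e\big].$$

Doob's inequality bounds $\|M\|_4$ by a power of $\log n$. Its dual form states that $\|\sum_e\mathbb E[X_e\mid\mathcal F_e]\|_4\le4\|\sum_eX_e\|_4$ for $X_e\ge0$, and by (5.2) it gives the same kind of bound for the sum. By (2.3), $\operatorname{var}(V)\le n(\log n)^{O(1)}$, so $V/n\xrightarrow{p}\sigma_t^2$. Finally,
$$\sum_e\mathbb E[(\omega_e-p)^4g_e^4]\le n(\log n)^{O(1)}=o(n^2).$$
The martingale central limit theorem ([14], Corollary 3.1) now applies. □

LEMMA 5.2. *There is a constant $C$ such that $\operatorname{var}(N_{L+t}-N_\infty)\le Cn/t$ for all large $n$ and all $t\ge1$.*

PROOF. Fix an open edge $e$ with set of ends $Z$. Let $H_i'$ be the deletion process for $G_p-e$, so that $H_i'\subseteq H_i$. Let $\Delta_i$ be the set of vertices of $H_i$ not in $H'_i$. Then $\nabla_eN_i=|\Delta_i|$.

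A vertex of $\Delta_{i+1}\setminus\Delta_i$ lies in $Z$ or has a neighbour in $\Delta_i$. Hence $\Delta_L$ is contained in the set $B_e$ of vertices within distance $L$ of $Z$ in $G_p$. The $k$-core of $H-Z$ survives in both processes, so $\Delta_i\subseteq\mathcal D(Z)$ for $i\ge L$.

Let $\Gamma_e$ be the union of the components of $H[\mathcal D(Z)]$ which meet $B_e$. By induction,
$$\Delta_i\subseteq\Gamma_e\qquad(L\le i\le\infty).\tag{5.3}$$
The neighbours of $\Gamma_e$ in $H\setminus\Gamma_e$ are never deleted in either process. So, after generation $L$, each process stops deleting in $\Gamma_e$ as soon as one generation deletes nothing there. Both are therefore constant on $\Gamma_e$ from generation $L+|\Gamma_e|$ onwards, and
$$\{\nabla_e(N_{L+t}-N_\infty)\}^2\le|\Gamma_e|^2\,\mathbf 1\{|\Gamma_e|>t\}\le|\Gamma_e|^3/t.$$

Since $|\Gamma_e|\le\sum_{v\in B_e}R_v$, we have $|\Gamma_e|^3\le|B_e|^2\sum_{v\in B_e}R_v^3$. Let $b_v$ be the size of the ball of radius $2L+1$ about $v$ in $G_p$. At most $b_v^2$ open edges $e$ have $v\in B_e$, and each of them has $|B_e|\le b_v$. By Lemma 4.2,
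$$\mathbb E\sum_{e\text{ open}}|\Gamma_e|^3\le\sum_v\mathbb E[R_v^3b_v^4]\le\sum_v(\mathbb ER_v^6\,\mathbb Eb_v^8)^{1/2}\le Cn.\tag{5.4}$$
The lemma follows from (2.3). □

THEOREM 5.3. *Assume* (2.1) *and $c>c_k$. There is $\sigma^2\in(0,\infty)$, depending only on $k$, $c$ and $d_\infty$, such that $\operatorname{var}(N_\infty)/n\to\sigma^2$ and*
$$\frac{N_\infty-\mathbb EN_\infty}{\sqrt n}\xrightarrow{D}N(0,\sigma^2)\qquad\text{as }n\to\infty.$$
*If $d_\infty=\infty$, then $\sigma^2$ is the variance of the Gaussian limit found in* [19], *Theorem* 1.2, *for the number of vertices in the $k$-core of $G(n,c/n)$.*

PROOF. By Lemma 5.2, the standard deviations of $N_\infty/\sqrt n$ and $N_{L+t}/\sqrt n$ differ by at most $\sqrt{C/t}$. Hence $\sigma_t$ converges to a finite limit $\sigma$, and $\operatorname{var}(N_\infty)/n\to\sigma^2$. Lemma 5.1 shows that $\sigma>0$. The Gaussian limit follows from Lemmas 5.1 and 5.2, Chebyshev's inequality and [5], Theorem 4.2. The last statement holds because complete graphs satisfy (2.1). □

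**6. Hosts of logarithmic degree.** We now show that $d/\log n\to\infty$ cannot be replaced by $d\ge A\log n$. In this section $d_\infty=\infty$, and (2.1) is not assumed. The host is built from weakly linked clusters. One cluster loses its core by chance, and the loss then spreads. The mechanism is that of spatial coupling in coding theory [20].

Let $B$ be the cube-connected cycles graph of dimension $r$. It is connected, cubic and vertex-transitive, with $r2^r$ vertices and diameter at most $3r$. In the Cartesian product $B\,\square\,K_q$, replace each vertex by a *block* of $m$ vertices, and each edge by a complete bipartite graph. The resulting host is connected and vertex-transitive, with
$$d=(q+2)m,\qquad n=qmr2^r.$$
The $q$ blocks corresponding to a vertex $b$ of $B$ form the *cluster* $b$. We fix $q$ and $c$, take $r=\lceil6cm\rceil$ and let $m\to\infty$. Then $\log n\le5cm$ for large $m$.

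We work with the multigraph in which each edge of the host has an independent Poisson multiplicity with mean $c/d$. Put $a=c/(q+2)$. A cluster is *cut* if the multigraph has no edge joining it to another cluster. This has probability $\exp(-3qam)\ge\exp(-3cm)$. When we condition on a cluster being cut, $i\sim j$ means that the blocks $i$ and $j$ are adjacent and are not separated by that cut.

The following lemma uses the embedding of a final outcome in a multitype counting process [21, 24], in the form suited to cores given in [18].

LEMMA 6.1. *Fix $q$, $c$ and $\varepsilon>0$. There is $\gamma>0$ such that the following holds for large $m$, conditionally on any given cluster being cut. There are random variables $u_i\in[0,1]$ such that, for each block $i$, with probability at least $1-\exp(-\gamma m)$, the core has at most $(u_i+\varepsilon)m$ vertices in $i$ and*
$$u_i\le\psi\Big(a\sum_{j\sim i}u_j\Big)+\varepsilon.\tag{6.1}$$

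PROOF. Split each edge between blocks $i$ and $j$ into an $(i,j)$-half-edge in $i$ and a $(j,i)$-half-edge in $j$. Given the half-edges at each vertex, the matchings between these sets are uniform and independent. Give the half-edges independent uniform labels in $[0,1]$, and introduce levels $x_{ij}$, initially equal to 1.

Call a vertex *light* if it has fewer than $k$ unpaired half-edges, and *heavy* otherwise. While some light vertex has an unpaired half-edge, choose one without looking at the labels. If it is of type $(j,i)$, lower $x_{ij}$ until it reaches the label of an unpaired $(i,j)$-half-edge, and pair the two. This reveals the matchings with the correct law. At the end, the heavy vertices form the core.

A vertex is heavy exactly when at least $k$ of its half-edges have labels below their levels, and these are then its unpaired half-edges. Consider two counts in block $i$: the heavy vertices, and their unpaired $(i,j)$-half-edges. At deterministic levels, each is a sum of $m$ independent identically distributed terms. Their means are
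$$m\,\psi^+\Big(a\sum_{l\sim i}x_{il}\Big)\qquad\text{and}\qquad am\,x_{ij}\,\psi\Big(a\sum_{l\sim i}x_{il}\Big).$$

The numbers of unpaired half-edges of types $(i,j)$ and $(j,i)$ are equal. In the time scale $-\log(x_{ij}x_{ji})$, this number is a pure death process with unit rate per individual, started from a Poisson variable with mean $am$. It can thus be represented as the number of points of a Poisson process of rate $am$ in $[0,x_{ij}x_{ji})$.

All three counts are monotone in the levels. Fix $\varepsilon_1\in(0,1)$. By Chernoff bounds on a finite grid, each count is within $a\varepsilon_1m/2$ of its mean at all levels simultaneously, except with probability exponentially small in $m$. Assume this for block $i$ and its neighbours.

Evaluate the levels at the end, and set $u_i=\psi(a\sum_{l\sim i}x_{il})$. All unpaired half-edges now belong to heavy vertices, so for $j\sim i$,
$$x_{ji}|x_{ij}-u_j|\le\varepsilon_1,\qquad x_{ij}|x_{ji}-u_i|\le\varepsilon_1.$$
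If $x_{ji}\ge\sqrt{\varepsilon_1}$, the first inequality gives $x_{ij}\le u_j+\sqrt{\varepsilon_1}$. Otherwise the second gives
$$x_{ij}\psi(ax_{ij})\le x_{ij}u_i\le2\sqrt{\varepsilon_1}.$$
In both cases $x_{ij}\le u_j+\varepsilon_2$, where $\varepsilon_2\to0$ as $\varepsilon_1\to0$. For small $\varepsilon_1$ this proves (6.1). The bound on the core follows from $\psi^+\le\psi$. □

THEOREM 6.2. *For every $k\ge3$ and $A>0$ there are $c_0>c_k$ and a sequence of connected vertex-transitive graphs with $d\ge A\log n$ such that, for $p=c_0/d$,*
$$N_\infty/n\xrightarrow{p}0.$$

PROOF. It is enough to prove the convergence for the multigraph with some $c>c_k$. Indeed, for $c_k<c_0<c$ and large $m$, it can be coupled to contain $G_p$.

By Lemma 2.1, $\psi(c_ky)\le y$, with equality only at 0 and at one point $y^*\in(0,1)$. Put
$$y_-=\frac{y^*}2,\qquad y_+=\frac{9y^*}8,\qquad\bar y=\frac{2y_++y_-}3<y^*,\qquad\eta=\frac3{q+2}.$$
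Consider the inequalities
$$\psi(c(1-\eta)y+c\eta\bar y)<y\qquad(y_-\le y\le1),\tag{6.2}$$
$$\psi(cy)<y\qquad(0<y\le y_-\ \text{ or }\ y_+\le y\le1).\tag{6.3}$$
At $c=c_k$, (6.3) holds. So does (6.2) for $y>\bar y$, and it holds on $[y_-,\bar y]$ if $q$ is large. Fix such a $q$ with $q+2\ge5A(c_k+1)$.

By compactness, and since $\psi(\mu)=O(\mu^2)$, both inequalities persist for some $c\in(c_k,c_k+1)$. With this $c$ we have $d\ge A\log n$ for large $m$.

Fix $\tau\in(0,y_-)$. Choose $\varepsilon\in(0,\tau)$ such that, for $y\ge\tau$, (6.2) and (6.3) hold with $y-2\varepsilon$ on the right. Let $R=\lceil1/\varepsilon\rceil$.

Condition on a cluster $b_0$ being cut, and fix a cluster $b_1$. There are $O(m)$ blocks in the clusters within distance $2R+1$ of a shortest path from $b_0$ to $b_1$. The conclusions of Lemma 6.1 hold for all of them whp, uniformly in $b_0$ and $b_1$. Let $Y_b$ be the maximum of $u_i$ over the blocks of $b$. For these clusters,
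$$Y_b\le\psi\Big(c(1-\eta)Y_b+\frac{c\eta}3\sum_{b'\sim b}Y_{b'}\Big)+\varepsilon,\tag{6.4}$$
where the sum is empty for $b=b_0$.

The right-hand side is at most $\psi(cy)+\varepsilon$, where $y$ is the maximum of $Y$ over $b$ and its neighbours. Iterating this $R$ times from the bound 1 and using (6.3), we find that $Y\le y_+$ within distance $R+1$ of the path.

Next, (6.2) and (6.4) give $Y_{b_0}\le y_-$. They also give $Y_b\le y_-$ whenever all the neighbours of $b$ have $Y\le y_+$ and one has $Y\le y_-$. Proceeding outwards from $b_0$, we obtain $Y\le y_-$ within distance $R$ of the path. A further $R$ iterations of (6.3) give $Y_{b_1}\le\tau$. Thus, given that $b_0$ is cut, the core occupies more than a fraction $2\tau$ of $b_1$ with probability $o(1)$.

Finally, fix $J>0$. Since $B$ has an independent set of size at least $\exp(4cm)$, there is an independent set of clusters in which the expected number cut lies in $[J,J+1]$. These clusters are cut independently. The unconditional probability that the core occupies more than a fraction $2\tau$ of $b_1$ is therefore at most $\exp(-J)+(J+1)o(1)$. As $J$ and $\tau$ are arbitrary, $\mathbb EN_\infty/n\to0$. □

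**7. Special cases.** We have already noted that (2.1) holds when $d/\log n\to\infty$. The following hosts satisfy it at smaller degrees.

7.1. *The hypercube.* Let $G=\{0,1\}^d$, so that $n=2^d$. The edge-isoperimetric inequality [15] gives
$$e_G(X)\le\tfrac12|X|\log_2|X|.\tag{7.1}$$
Hence $\delta_n(K)=O((\log d)/d)$. The $k$-core is whp nonempty for every $c>0$, since some subcube of dimension $k$ is entirely open. The threshold therefore concerns a core of linear size. Using the sprinkling method of [2], we show in addition that almost all of this core is connected.

THEOREM 7.1. *Let $G$ be the hypercube, let $p=c/d$, and define $c_k$ and $\rho$ with $d_\infty=\infty$. If $c<c_k$, the $k$-core has $o_p(2^d)$ vertices, and its largest component has $o_p(d)$ vertices. If $c>c_k$, both the $k$-core and its largest component have $(\rho+o_p(1))2^d$ vertices, and the size of the core satisfies Theorem* 5.3.

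PROOF. Only the assertion about the largest component for $c>c_k$ remains. Fix $c'\in(c_k,c)$. Write $G_p$ as the union of $G_{c'/d}$ and an independent *sprinkled* graph with parameter at least $(c-c')/d$. Let $\mathcal K$ be the core of $G_{c'/d}$, and call a component of $\mathcal K$ *small* if it has at most $d^5$ vertices.

A component of size $s$ has $s\ge4$, and it contains a spanning tree and at least $s/2$ further edges. By (7.1), a given vertex lies in a small component with probability at most
$$\sum_{4\le s\le d^5}(3c')^{s-1}\Big(\frac{3c'\log_2s}{d}\Big)^{s/2}=O\Big(\frac{\log^2d}{d^2}\Big).$$

Let $W_v$ be the number of neighbours of $v$ in $G$ which lie in $\mathcal K$. By transitivity and Theorem 4.3, $\mathbb EW_v\sim\rho(c')d$. By (2.3), (5.3) and (5.4),
$$\sum_v\operatorname{var}(W_v)\le d\,\mathbb E\sum_{e\text{ open}}|\Gamma_e|^2=O(dn).$$
Call $v$ *exceptional* if $W_v<\rho(c')d/2$, or if $v$ is adjacent in $G$ to a small component. By Chebyshev's and Markov's inequalities, whp there are $o(n/\sqrt d)$ exceptional vertices, and the components which are not small contain $(\rho(c')+o(1))n$ vertices. Condition on such a $G_{c'/d}$.

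Fix $0<\delta<\rho(c')/4$. Partition the components which are not small into two classes $\mathcal X$ and $\mathcal Y$, each with at least $\delta n$ vertices. There are at most $2^{n/d^5}$ such partitions.

Every nonexceptional vertex has at least $\delta d/4$ neighbours in one of the classes. By counting edges, each class has at least $3\delta n/4$ vertices of $G$ with this many neighbours in it. We can therefore colour the nonexceptional vertices red and blue, using each colour at least $\delta n/4$ times, so that red vertices have at least $\delta d/4$ neighbours in $\mathcal X$ and blue vertices have as many in $\mathcal Y$.

By the vertex-isoperimetric inequality [16], a set whose density is bounded away from 0 and 1 has $\Omega(n/\sqrt d)$ outside neighbours. So $\Omega(n/\sqrt d)$ edges $uv$ of $G$ join a red vertex $u$ to a blue vertex $v$. Choose greedily at least $n/d^3$ of them, no two having equal or adjacent ends.

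For each chosen edge, consider the event that the sprinkled graph contains $uv$, a further $k-1$ edges from $u$ to $\mathcal X$, and a further $k-1$ edges from $v$ to $\mathcal Y$. These events are independent, and each has probability $\Omega(1/d)$. If one occurs, then $\mathcal K\cup\{u,v\}$ induces minimum degree at least $k$ in $G_p$, so $\mathcal X$ and $\mathcal Y$ are joined inside the core of $G_p$.

The probability that some partition is not joined is at most $2^{n/d^5}\exp(-\Omega(n/d^4))=o(1)$. Hence whp the core of $G_p$ has a component with at least $(\rho(c')-2\delta)n$ vertices. Let $\delta\downarrow0$ and $c'\uparrow c$. □

For example, the giant 3-core of the hypercube appears at $dp\approx3.351$, where its density jumps from 0 to about 0.268.

7.2. *Pseudo-random graphs.* Suppose that the second largest adjacency eigenvalue of $G$ is at most $\lambda_n$, where $0\le\lambda_n=o(d)$. Then
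$$2e_G(X)\le d|X|^2/n+\lambda_n|X|,$$
which gives (2.1). Theorems 4.3 and 5.3 therefore hold however slowly $d$ tends to infinity.

7.3. *Graphs of large girth.* Suppose that $G$ has girth $g$ with $g/\log\log n\to\infty$, and let $r=\lfloor(g-1)/2\rfloor$. By [3], a graph of girth at least $g$ and average degree $a\ge2$ has at least $(a-1)^r$ vertices. If $|X|\le K\log n$ and $e_G(X)\ge|X|$, then $|X|\ge g$, and so
$$\frac{e_G(X)-|X|+1}{|X|}\le\frac{(K\log n)^{1/r}-1}{2}+\frac1g\longrightarrow0.$$
Thus (2.1) holds, even when $d$ is fixed. For instance, on every such sequence of 4-regular graphs, the threshold for a 3-core of linear size is $p=8/9$.
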